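\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\title{The Goodwillie tower for $S^1$ and the Orlik--Solomon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Behrens's theorem that the Whitehead sequence contracts the $2$-local Goodwillie tower of $S^1$. We test both sequences on classifying spaces of elementary abelian groups. There their leading terms are the two standard differentials of an Orlik--Solomon algebra, and the theorem follows from the Leibniz rule. The Whitehead conjecture is not assumed, and is recovered along the way.
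\end{abstract}

\maketitle

\section{Introduction and statement of results}

The purpose of this paper is to give a simple reason why the Goodwillie tower of the identity at $S^1$ and the symmetric power filtration of $H\ZZ$ contract one another. This was conjectured in \cite{ADL} and proved at the prime $2$ by Behrens \cite{Behrens}, who also reports an independent proof by Arone, Dwyer and Lesh.

Behrens's proof combines the operad action on Goodwillie derivatives with the homology calculations in Kuhn's proof of the Whitehead conjecture \cite{Kuhn82}. Kuhn \cite{Kuhn15} later proved both results together, at all primes. He computes the maps on the homology primitives of infinite loop spaces, using Dyer--Lashof operations and James--Hopf maps, and identifies the resulting maps of Steenrod modules with elements of Hecke algebras. The proof given here uses none of these tools, and does not compute the homology of any infinite loop space. Its main input is the Segal conjecture for elementary abelian groups, on which the deloopings in the statement of the theorem already depend.

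We use the language of Goodwillie calculus \cite{Goodwillie}, and the notation:
\begin{align*}
P_i,\ D_i=\Omega^\infty\DD_i &= \text{the stages and layers of the tower of the identity},\\
U,V,W,T,R &= \text{finite dimensional $\FF_2$-vector spaces},\\
E_k &= \FF_2^k,\\
\ZZ_2 &= \text{the $2$-adic integers}.
\end{align*}
Cohomology has coefficients in $\FF_2$. The theorem concerns $2$-local H-spaces of finite type, so it may be checked after completion. \emph{We therefore work $2$-completely throughout.}

Put $L(-1)=H\ZZ$, $L(0)=S$, and $L(k)=\Sigma^{-k}\Sp^{2^k}(S)/\Sp^{2^{k-1}}(S)$ for $k\ge1$. Let $d_{-1}\colon S\to H\ZZ$ be the unit, and for $k\ge0$ let
$$ d_k\colon L(k+1)\to L(k) $$
be the connecting map of the symmetric power filtration. The latter maps induce the first differential of the spectral sequence
\begin{equation}\label{eq:WSS}
E^1_{k,t}=\pi_tL(k)\Rightarrow\pi_{k+t}H\ZZ \qquad (k\ge 0).
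\end{equation}
By Nakaoka's calculations \cite{Nakaoka,MP}, $L(k)$ has finite type, and its first non-zero homotopy group is in degree $b_k=2^{k+1}-2-k$. Note that $0=b_0<b_1<b_2<\cdots$.

The layers $D_i(S^1)$ are trivial unless $i$ is a power of $2$ \cite{AM}, and there are equivalences $\Sigma^k\DD_{2^k}(S^1)\simeq\Sigma L(k)$ \cite{AD}. The tower converges at $S^1$ \cite{AK}, and gives a strongly convergent spectral sequence
\begin{equation}\label{eq:GSS}
E_1^{k,t}=\pi_tD_{2^k}(S^1)=\pi_{t+k-1}L(k)\Rightarrow\pi_tS^1 \qquad (k\ge 0).
\end{equation}
Since $b_k\ge k$, all the layers are connected, and all of $\pi_*L(k)$ appears here. By \cite{ADL}, the attaching map $D_{2^k}(S^1)\to BD_{2^{k+1}}(S^1)$ has a $k$-fold delooping
$$ \psi_k\colon\Omega^\infty\Sigma L(k)\to\Omega^\infty\Sigma L(k+1). $$
Choose any such deloopings, and let $\psi_{-1}\colon S^1\to QS^1$ be the inclusion. We write $d_k$ also for $\Omega^\infty\Sigma d_k$, and for the other maps that $d_k$ induces.

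\begin{thm}[Behrens]\label{thm:main}
For every $k\ge0$, the map $d_k\psi_k+\psi_{k-1}d_{k-1}$ is a self-equivalence of $\Omega^\infty\Sigma L(k)$.
\end{thm}

\begin{rmk}
For $k\ge1$ we use only that $\psi_k$ is a based map inducing the first differential of (\ref{eq:GSS}). Unlike the earlier proofs, ours does not need $\psi_k$ to extend to a natural transformation in orthogonal calculus.
\end{rmk}

\begin{cor}\label{cor:main}
The spectral sequences (\ref{eq:WSS}) and (\ref{eq:GSS}) collapse at their second pages, which are concentrated in filtration $0$.
\end{cor}

For (\ref{eq:WSS}) this is the Whitehead conjecture.

The spaces in Theorem~\ref{thm:main} are connected, so we may loop once. Put
$$ Y_k=\Omega^\infty L(k),\qquad s_k=\Omega\psi_k\colon Y_k\to Y_{k+1},\qquad f_k=d_ks_k+s_{k-1}d_{k-1}. $$
We must show that $f_k$ is an equivalence. It turns out to be enough to show that it is surjective on the groups
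$$ F_k(V)=[BV,Y_k]=[\Sigma^\infty BV_+,L(k)]. $$
Let $I_k(V)\subseteq F_k(V)$ be the subgroup generated by classes pulled back from proper quotients of $V$. Let $A^*(V)$ be the Orlik--Solomon algebra on the non-zero vectors of $V$, with its derivation $\partial$, and let $\omega_V$ be the sum of its generators. We will prove the following.

\begin{thm}\label{thm:leading}
For $k\ge0$ there are isomorphisms $F_k(V)/I_k(V)\cong A^k(V)$, and scalars $\lambda_k,\mu_k\in\ZZ_2$ independent of $V$, such that on these quotients
$$ d_k(x)=\mu_k\,\partial x,\qquad s_k(x)\equiv\lambda_k\,\omega_Vx\pmod 2. $$
\end{thm}

The convergence of the two spectral sequences forces the scalars to be odd. So $f_k$ acts modulo $2$ as $\partial\omega_V+\omega_V\partial$, and this is multiplication by the number of non-zero vectors of $V$.

Several ideas are borrowed. The plan of determining both families of maps up to scalars, and showing by induction that they are non-trivial on bottom classes, is Kuhn's \cite{Kuhn15}. Nishida \cite{Nishida} used the Segal conjecture and Steinberg idempotents to compute stable maps between the $L(k)$ in connection with Kuhn's theorem. Lemma~\ref{lem:segal} is a calculation of that kind; compare also \cite{Sankar}. The use of operations on Burnside rings goes back to Segal's proof of the Kahn--Priddy theorem \cite{SegalOps}. The identity (\ref{eq:leibniz}) is a standard device for arrangements \cite{Yuzvinsky}. The step which appears to be new is Lemma~\ref{lem:rigid}: for $k\ge1$, additivity and naturality alone determine the leading term of an operation $F_k\to F_{k+1}$ up to one scalar.

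Section~\ref{sec:OS} collects the algebra, and Section~\ref{sec:layers} computes $F_k(V)$. Theorem~\ref{thm:leading} is proved in Section~\ref{sec:psi}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Orlik--Solomon algebras}\label{sec:OS}

Take the exterior algebra over $\ZZ_2$ on generators $a_v$ of degree $1$, one for each non-zero $v\in V$. Let $\partial$ be the graded derivation with $\partial a_v=1$. The \emph{Orlik--Solomon algebra} $A^*(V)$ is the quotient by the ideal generated by the elements $\partial(a_{v_1}\cdots a_{v_r})$ with $v_1,\dots,v_r$ linearly dependent. It inherits $\partial$, and monomials on dependent vectors vanish in it. With $\omega_V=\sum_v a_v$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\partial(\omega_Vx)+\omega_V\,\partial x=(|V|-1)\,x .
\end{equation}

Write $\St(W)=A^{\dim W}(W)$. We recall from \cite{OS} that
$$ A^k(V)=\bigoplus_{W\subseteq V,\ \dim W=k}\St(W), $$
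and that $\St(W)$ is the top reduced homology of the building of $W$, that is, the Steinberg module of $\GL(W)$. For $\dim W=k$ this module is free of rank $2^{\binom k2}$ over $\ZZ_2$, self-dual, and absolutely irreducible modulo $2$ \cite{Humphreys}. In particular its equivariant endomorphisms are scalars.

For $W\subseteq T$, let $G_W\subseteq\GL(T)$ be the subgroup fixing $W$ pointwise.

\begin{lem}\label{lem:invariants}
\begin{enumerate}
\item If $W$ is a hyperplane of $T$, then the map $(x_v)\mapsto\sum a_vx_v$ is an isomorphism $\bigoplus_{v\in T\setminus W}\St(W)\to\St(T)$. Multiplication by $\omega_T$ is an isomorphism $\St(W)\to\St(T)^{G_W}$.
\item If $W$ has codimension at least $2$, then $\St(T)^{G_W}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For distinct $u,v\notin W$ we have $u+v\in W$ and $a_ua_v=(a_u-a_v)a_{u+v}$. So $\St(T)$ is spanned by monomials with exactly one factor outside $W$, and the first map is onto. Its source and target have the same rank. The group $G_W$ permutes $T\setminus W$ transitively and acts trivially on $\St(W)$, which gives the second statement.

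(2) We may enlarge $W$ to have codimension $2$. Applying (1) twice, $\St(T)$ is spanned by elements $a_ua_vx$, where $x\in\St(W)$ and $u,v$ span a complement of $W$. Such an element is negated by the member of $G_W$ which swaps $u$ and $v$. Hence $\sum_{g\in G_W}g$ acts as zero on $\St(T)$. As $\St(T)$ is torsion free, it has no invariants.
\end{proof}

\begin{lem}\label{lem:unique}
Let $\dim T=k+1$. Every $\GL(T)$-map $A^k(T)\to\St(T)$ is a scalar multiple of $x\mapsto\omega_Tx$. Every $\GL(T)$-map $\St(T)\to A^k(T)$ is a scalar multiple of $\partial$.
\end{lem}

\begin{proof}
Fix a hyperplane $W$. A map of the first kind is determined by its restriction to $\St(W)$. This restriction lands in $\St(T)^{G_W}$, so it is $x\mapsto\omega_Tc(x)$ for a $\GL(W)$-endomorphism $c$ of $\St(W)$, and $c$ is a scalar.

A map of the second kind is determined by its component in $\St(W)$. This component is $G_W$-invariant, so it is $a_vx\mapsto c(x)$ with $c$ independent of $v\notin W$. Again $c$ is a scalar. For $\partial(a_vx)=x-a_v\partial x$ the scalar is $1$.
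\end{proof}

\section{Maps from classifying spaces to the layers}\label{sec:layers}

We use three published results.
\begin{enumerate}
\item[(A)] Let $e_k\in\ZZ_2[\GL(E_k)]$ be the Steinberg idempotent, so that $e_k\ZZ_2[\GL(E_k)]$ is the Steinberg module. For $k\ge1$ there is an equivalence $e_k\Sigma^\infty BE_{k+}\simeq L(k)\vee L(k-1)$ \cite{MP}. We write $q_k\colon\Sigma^\infty BE_{k+}\to L(k)$ for the resulting retraction, and $q_0$ for the identity of $S$.
\item[(B)] The $\ZZ_2$-module $[\Sigma^\infty BV_+,\Sigma^\infty BE_{k+}]$ is free, with one basis element for each subspace $W\subseteq V$ and each $\alpha\in\Hom(W,E_k)$. This element is the transfer to $\Sigma^\infty BW_+$ followed by $B\alpha$. This is the Segal conjecture \cite{AGM}, in the form given in \cite{LMM}.
\item[(C)] The cohomology of the identity component of $Q(BE_{k+})$ is detected by maps from the spaces $BV$. Indeed, it is $\lim_n H^*(E_k\wr\Sigma_n)$ by the Barratt--Priddy--Quillen theorem \cite{SegalCat,MS}, and the cohomology of $E_k\wr\Sigma_n$ is detected on elementary abelian subgroups \cite[\S3]{Quillen}.
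\end{enumerate}

\begin{lem}\label{lem:detect}
An H-map $f\colon Y_k\to Y_k$ which is surjective on $F_k(V)$ for all $V$ is an equivalence.
\end{lem}

\begin{proof}
Taking $V=0$ shows that $f$ is onto, hence bijective, on $\pi_0$. So we may restrict to the identity component $Y$, and every map $BV\to Y$ factors through $f\colon Y\to Y$ up to homotopy. By (A) and (C), such maps detect $H^*Y$. Thus $f^*$ is injective on $H^*Y$, and is an isomorphism because $H^*Y$ has finite type. Since $Y$ is a connected $2$-complete H-space, $f$ is an equivalence.
\end{proof}

The groups $F_k(V)$ have pullbacks along linear maps, and transfers $\tr_W^V\colon F_k(W)\to F_k(V)$. We write $\res$ for pullback along an inclusion and $\inf$ for pullback along a quotient map. Transfers commute with pullback along isomorphisms and quotient maps, and satisfy the double coset formula
\begin{equation}\label{eq:mackey}
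\res^V_T\tr_R^V=[V:T+R]\,\tr^T_{T\cap R}\res^R_{T\cap R}.
\end{equation}

\begin{lem}\label{lem:segal}
If $\dim V<k$ then $F_k(V)=0$. If $\dim V=k$ then $F_k(V)\cong\St(V)$, naturally for isomorphisms. For every $V$, the maps $\tr_W^V\circ\inf$ give an isomorphism
\begin{equation}\label{eq:decomp}
\bigoplus_{U\subseteq W\subseteq V,\ \dim W/U=k}\St(W/U)\xrightarrow{\ \cong\ }F_k(V).
\end{equation}
\end{lem}

\begin{proof}
For $k=0$ this is (B). Let $k\ge 1$, and let $r_k(V)$ be the rank of the left side of (\ref{eq:decomp}). By (A) and (B),
$$ F_k(V)\oplus F_{k-1}(V)\cong\bigoplus_{W\subseteq V}e_k\ZZ_2[\Hom(W,E_k)]. $$
The orbit of $\alpha\colon W\to E_k$ under $\GL(E_k)$ is determined by $U=\ker\alpha$, and the stabilizer of $\alpha$ is $G_{\alpha(W)}$. So this orbit contributes the $G_{\alpha(W)}$-coinvariants of the Steinberg module, which have the same rank as the invariants. By Lemma~\ref{lem:invariants}, this rank is $\rank\St(W/U)$ if $\dim W/U$ is $k$ or $k-1$, and is zero otherwise. The total rank is therefore $r_k(V)+r_{k-1}(V)$. By induction on $k$, the module $F_k(V)$ is free of rank $r_k(V)$. In particular it vanishes when $\dim V<k$.

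It follows that $q_k\circ B\alpha$ is null unless $\alpha$ is onto. So composition with $q_k$ gives a surjection
$$ \bigoplus_{U\subseteq W\subseteq V}e_k\ZZ_2[\Iso(W/U,E_k)]\to F_k(V), $$
and comparing ranks shows that it is an isomorphism. For $\dim V=k$ it identifies $F_k(V)$ with $e_k\ZZ_2[\Iso(V,E_k)]\cong\St(V)$. For general $V$ it is then the map (\ref{eq:decomp}).
\end{proof}

Since transfers commute with $\inf$, the subgroup $I_k(V)$ is the sum of the terms of (\ref{eq:decomp}) with $U\ne0$. We obtain a $\GL(V)$-isomorphism
\begin{equation}\label{eq:quotient}
F_k(V)/I_k(V)\cong\bigoplus_{\dim W=k}\St(W)=A^k(V).
\end{equation}
Under it, the transfer $\tr_T^V$ induces the inclusion $A^k(T)\subseteq A^k(V)$.

\section{Behavior of $\psi_k$ on classifying spaces}\label{sec:psi}

By an \emph{operation} $\theta\colon F_k\to F_l$ we mean a family of additive maps which commute with pullback along all linear maps. They need not commute with transfers. Any H-map $Y_k\to Y_l$, such as $s_k$, induces an operation. An operation is automatically $\ZZ_2$-linear and carries $I_k$ into $I_l$. So it induces $\GL(V)$-maps
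$$ \bar\theta\colon A^k(V)\to A^l(V). $$

The operation $s_0$ needs separate treatment. The next lemma is the only place where we look at how the tower is constructed.

\begin{lem}\label{lem:first}
The element $s_0(\tr_0^V1)\in F_1(V)$ has no components with $U\ne0$ in the decomposition (\ref{eq:decomp}).
\end{lem}

\begin{proof}
The map $s_0$ is the value at $X=S^0$ of the natural connecting map
$$ QX\simeq\Omega P_1(\Sigma X)\to\Omega^\infty\DD_2(\Sigma X),\qquad \DD_2(\Sigma X)\simeq\Sigma^{-1}\Sigma^\infty(\Sigma X)^{\wedge2}_{h\Sigma_2}. $$
We have $F_k(V)=\pi_0L(k)^{hV}$ for the trivial action, and $\tr_T^V$ is induced by
\begin{equation}\label{eq:transfer}
L(k)^{hT}\simeq(V_+\wedge_TL(k))^{hV}\to L(k)^{hV}.
\end{equation}
Let $V$ act on the finite set $V$ by translation, and apply naturality to the equivariant map $V_+\to S^0$. By (\ref{eq:transfer}), the class $\tr_0^V1$ lifts to $\pi_0(\Sigma^\infty V_+)^{hV}$. Hence $s_0(\tr_0^V1)$ lifts to $\pi_0\DD_2(\Sigma V_+)^{hV}$.

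Now $\DD_2(\Sigma V_+)$ is a wedge indexed by the unordered pairs $\{u,v\}$ of possibly equal elements of $V$. The stabilizer of such a pair is $\{0,u+v\}$. So $\DD_2(\Sigma V_+)$ is a finite wedge of induced spectra $V_+\wedge_TZ$ with $\dim T\le1$. Any equivariant map $V_+\wedge_TZ\to L(1)$ factors through $V_+\wedge_TL(1)$. By (\ref{eq:transfer}), then, $s_0(\tr_0^V1)$ is a sum of transfers from subspaces of dimension at most $1$. These lie in the terms with $U=0$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $\theta\colon F_k\to F_{k+1}$ be any operation with $k\ge1$, or let $k=0$ and $\theta=s_0$. There is a scalar $\lambda\in\ZZ_2$ such that $\bar\theta(x)\equiv\lambda\,\omega_Vx\pmod2$ for all $V$ and all $x\in A^k(V)$.
\end{lem}

\begin{proof}
If $\dim T=k+1$, then $F_{k+1}(T)=\St(T)$. Lemma~\ref{lem:unique} gives a scalar $\lambda$ with
\begin{equation}\label{eq:lambda}
\theta(\tr_W^Tx)=\lambda\,\omega_Tx
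\end{equation}
for all hyperplanes $W\subset T$ and all $x\in\St(W)$. By naturality, $\lambda$ is independent of $T$.

Now let $V$ be arbitrary, let $W\subseteq V$ have dimension $k$, and let $x\in\St(W)$. Put $y=\theta(\tr_W^Vx)$, and write $y_{U,R}\in\St(R/U)$ for its components in (\ref{eq:decomp}). The element $y$ is fixed by $G_W\subseteq\GL(V)$, because $\tr_W^Vx$ is. With $T$ running over subspaces of dimension $k+1$, we have
$$ \bar\theta(x)=\sum_Ty_{0,T},\qquad \omega_Vx=\sum_{T\supset W}\omega_Tx. $$
We compare these sums term by term.

Suppose that $T$ does not contain $W$. Then $T\cap W$ has codimension at least $2$ in $T$. Every automorphism of $T$ fixing $T\cap W$ pointwise extends to an element of $G_W$, and so fixes $y_{0,T}$. By Lemma~\ref{lem:invariants}(2), $y_{0,T}=0$.

Suppose that $T$ contains $W$. We compute $\res^V_Ty$ in two ways. By naturality, (\ref{eq:mackey}) and (\ref{eq:lambda}),
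$$ \res_T^Vy=[V:T]\,\lambda\,\omega_Tx. $$
On the other hand, by (\ref{eq:mackey}), the term of $y$ indexed by $(U,R)$ restricts to a multiple of the transfer of the pullback of $y_{U,R}$ along $T\cap R\to R/U$. Since $F_{k+1}$ vanishes in dimensions below $k+1$, this is zero unless that map is onto, that is, unless $R=T\oplus U$. In that case the restriction is $[V:R]\,z$, where $z\in\St(T)$ corresponds to $y_{U,R}$ under $T\cong R/U$.

For a fixed $R\supseteq T$, there are $|\Hom(R/T,T)|=[R:T]^{k+1}$ complements $U$ of $T$ in $R$. They are permuted transitively by the elements of $G_T$ which preserve $R$. Since $G_T\subseteq G_W$ fixes $y$, they all give the same element $z=z_R$. Thus
$$ \res_T^Vy=\sum_{R\supseteq T}[V:R]\,[R:T]^{k+1}z_R. $$
The module $\St(T)$ is torsion free, so we may divide both expressions by $[V:T]$. As $z_T=y_{0,T}$, we find
$$ \lambda\,\omega_Tx=y_{0,T}+\sum_{R\supsetneq T}[R:T]^k\,z_R. $$
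If $k\ge1$, the last sum is divisible by $2$. If $\theta=s_0$, it vanishes by Lemma~\ref{lem:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leading}]
The isomorphisms are those of (\ref{eq:quotient}), and the formula for $s_k$ is Lemma~\ref{lem:rigid}. By Lemma~\ref{lem:unique} and naturality, there is a scalar $\mu_k$ with $\bar d_k=\mu_k\partial$ on $\St(T)$ for every $T$ of dimension $k+1$. Being a map of spectra, $d_k$ commutes with the transfers $\tr_T^V$. So the same formula holds on $A^{k+1}(V)=\bigoplus_T\St(T)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

On the groups $C_j=\pi_*L(j)$, $j\ge-1$, the maps $d_j$ and $s_j$ define differentials $d$ and $s$. Apart from the augmentations $d_{-1}$ and $s_{-1}$, these are the first differentials of (\ref{eq:WSS}) and (\ref{eq:GSS}). The map $f=ds+sd$ commutes with both. It is induced by $f_j$ on $C_j$ for $j\ge0$, and it is the identity on $C_{-1}$.

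\begin{lem}\label{lem:exact}
Suppose that $f_j$ is an equivalence for $0\le j<k$. Then $(C,d)$ and $(C,s)$ are exact at $C_j$ for $j<k$. Hence, in filtrations below $k$, the second pages of (\ref{eq:WSS}) and (\ref{eq:GSS}) contain at most the copy of $\ZZ_2$ which forms the abutment.
\end{lem}

\begin{proof}
On the groups $C_j$ with $j<k$, the inverse $f^{-1}$ exists and commutes with the differentials between them. Let $x\in C_j$. If $dx=0$ then $x=dsf^{-1}x$. If $sx=0$ then $x=f^{-1}sdx=sf^{-1}dx$.
\end{proof}

\begin{lem}\label{lem:odd}
Suppose that $f_j$ is an equivalence for $0\le j<k$. Then $\lambda_k\mu_k$ is odd.
\end{lem}

\begin{proof}
Put $b=b_{k+1}$. We first show that $s_kd_k$ is surjective on $\pi_bL(k+1)$. Let $z$ be an element of this group.

In (\ref{eq:GSS}), the $r$th differential on $z$ lands in a subquotient of $\pi_{b+r-1}L(k+1+r)$, which is zero by connectivity. The abutment is in filtration $0$, so $z$ is a boundary. By Lemma~\ref{lem:exact}, no differential longer than the first can hit it. Thus $z=sx$ for some $x\in\pi_bL(k)$. Replacing $x$ by $x-sf^{-1}dx$, we may assume that $dx=0$.

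In (\ref{eq:WSS}), the class $x$ is now a permanent cycle, again by Lemma~\ref{lem:exact}. Its total degree $k+b$ is positive, so it is a boundary. For $r\ge2$, an $r$th differential hitting it would come from $\pi_{b-r+1}L(k+r)=0$. Thus $x=dz'$, and $z=sdz'$, as claimed.

By the Hurewicz theorem,
$$ H^b(Y_{k+1})=\Hom(\pi_bL(k+1),\FF_2)=H^b(L(k+1))\ne0, $$
and we have just seen that $s_kd_k$ is injective on this group. The retraction $q=q_{k+1}$ is an element of $F_{k+1}(E_{k+1})$ and is injective on $H^b$. Hence the element $s_kd_k(q)$ induces a non-zero map on $H^b$. Stable maps act additively on cohomology, so $s_kd_k(q)$ is not divisible by $2$. But $F_{k+1}(E_{k+1})=A^{k+1}(E_{k+1})$, and by Theorem~\ref{thm:leading} we have $s_kd_k(q)\equiv\lambda_k\mu_k\,\omega_{E_{k+1}}\partial q\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
We show by induction on $k\ge0$ that $f_k$ is an equivalence. By Lemma~\ref{lem:odd}, $\lambda_j\mu_j$ is odd for $0\le j\le k$. By Lemma~\ref{lem:detect}, it suffices to prove that $f_k$ is surjective on $F_k(V)$, and we do this by induction on $\dim V$.

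If $V=0$, then $F_k(V)=0$ unless $k=0$, and $f_0$ is the identity on $F_0(0)=\pi_0S$. Let $V\ne0$. For $x\in A^k(V)$, Theorem~\ref{thm:leading} and (\ref{eq:leibniz}) give
$$ \bar f_k(x)\equiv\partial(\omega_Vx)+\omega_V\,\partial x=(|V|-1)\,x\equiv x\pmod 2. $$
This includes the case $k=0$. There $\partial x=0$, and the image of $s_{-1}d_{-1}$ consists of classes pulled back from $V/V$, so it lies in $I_0(V)$.

By Nakayama's lemma, $f_k$ is surjective on $F_k(V)/I_k(V)$. By the inductive hypothesis for the proper quotients of $V$, it is surjective on $I_k(V)$. So it is surjective on $F_k(V)$, and Theorem~\ref{thm:main} is proved. Corollary~\ref{cor:main} follows by applying Lemma~\ref{lem:exact} for all $k$.
\end{proof}

\begin{thebibliography}{AGM85}

\bibitem[AGM85]{AGM}
J.~F. Adams, J.~H. Gunawardena, and H.~Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology \textbf{24} (1985), 435--460.

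\bibitem[AD01]{AD}
G.~Z. Arone and W.~G. Dwyer, \emph{Partition complexes, Tits buildings and symmetric products}, Proc. London Math. Soc. (3) \textbf{82} (2001), 229--256.

\bibitem[ADL08]{ADL}
G.~Z. Arone, W.~G. Dwyer, and K.~Lesh, \emph{Loop structures in Taylor towers}, Algebr. Geom. Topol. \textbf{8} (2008), 173--210.

\bibitem[AK98]{AK}
G.~Arone and M.~Kankaanrinta, \emph{A functorial model for iterated Snaith splitting with applications to calculus of functors}, Stable and unstable homotopy, Fields Inst. Commun. 19, Amer. Math. Soc., 1998, 1--30.

\bibitem[AM99]{AM}
G.~Arone and M.~Mahowald, \emph{The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres}, Invent. Math. \textbf{135} (1999), 743--788.

\bibitem[Beh11]{Behrens}
M.~Behrens, \emph{The Goodwillie tower for $S^1$ and Kuhn's theorem}, Algebr. Geom. Topol. \textbf{11} (2011), 2453--2475; arXiv:1012.0810.

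\bibitem[Goo03]{Goodwillie}
T.~G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem[Hum87]{Humphreys}
J.~E. Humphreys, \emph{The Steinberg representation}, Bull. Amer. Math. Soc. (N.S.) \textbf{16} (1987), 247--263.

\bibitem[Kuh82]{Kuhn82}
N.~J. Kuhn, \emph{A Kahn--Priddy sequence and a conjecture of G.~W. Whitehead}, Math. Proc. Cambridge Philos. Soc. \textbf{92} (1982), 467--483.

\bibitem[Kuh15]{Kuhn15}
N.~J. Kuhn, \emph{The Whitehead conjecture, the tower of $S^1$ conjecture, and Hecke algebras of type A}, J. Topol. \textbf{8} (2015), 118--146; arXiv:1308.4441.

\bibitem[LMM82]{LMM}
L.~G. Lewis, J.~P. May, and J.~E. McClure, \emph{Classifying $G$-spaces and the Segal conjecture}, Current trends in algebraic topology, Part 2, CMS Conf. Proc. 2, Amer. Math. Soc., 1982, 165--179.

\bibitem[MS76]{MS}
D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. \textbf{31} (1976), 279--284.

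\bibitem[MP83]{MP}
S.~A. Mitchell and S.~B. Priddy, \emph{Stable splittings derived from the Steinberg module}, Topology \textbf{22} (1983), 285--298.

\bibitem[Nak58]{Nakaoka}
M.~Nakaoka, \emph{Cohomology mod $p$ of symmetric products of spheres}, J. Inst. Polytech. Osaka City Univ. Ser. A \textbf{9} (1958), 1--18.

\bibitem[Nis87]{Nishida}
G.~Nishida, \emph{On the spectra $L(n)$ and a theorem of Kuhn}, Homotopy theory and related topics (Kyoto, 1984), Adv. Stud. Pure Math. 9, North-Holland, 1987, 273--286.

\bibitem[OS80]{OS}
P.~Orlik and L.~Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. \textbf{56} (1980), 167--189.

\bibitem[Qui71]{Quillen}
D.~Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971), 67--80.

\bibitem[San19]{Sankar}
K.~Sankar, \emph{Equivariant Steinberg summands}, arXiv:1903.08246.

\bibitem[Seg74a]{SegalCat}
G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

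\bibitem[Seg74b]{SegalOps}
G.~Segal, \emph{Operations in stable homotopy theory}, New developments in topology, London Math. Soc. Lecture Note Ser. 11, Cambridge Univ. Press, 1974, 105--110.

\bibitem[Yuz95]{Yuzvinsky}
S.~Yuzvinsky, \emph{Cohomology of the Brieskorn--Orlik--Solomon algebras}, Comm. Algebra \textbf{23} (1995), 5339--5354.

\end{thebibliography}

\end{document}
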